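\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{ques}{Questions}

\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\title[Geodesic configurations in negative curvature]{Geodesic configurations in negative curvature: characterization and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of convex plane polygons, the configurations of curves on a closed surface that are geodesic for some metric of negative, or of nonpositive, curvature. This answers two questions of Neumann-Coto. On every closed surface of negative Euler characteristic both problems are complete for the existential theory of the reals, even for a single curve with minimal self-intersection that satisfies all the Gauss--Bonnet inequalities.
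\end{abstract}

\maketitle

Shortest geodesics on a closed Riemannian surface cross as little as their homotopy classes permit, apart from those that cover other geodesics \cite{FHS,HR}. Neumann-Coto \cite{NC}, taking up a problem first studied by Shepard, proved that there is no other restriction on the way they can cross. His construction gives no control of the curvature, and he asked which configurations occur in negative curvature, and which in nonpositive curvature. Not all of them occur in negative curvature. Hass and Scott \cite{HS} gave an example, and recorded Agol's observation that its angles would violate the Gauss--Bonnet theorem. Phillips \cite{Ph} extended Agol's argument to an infinite family of examples. We know of no other obstruction for configurations in variable curvature, although there are quadratic obstructions for length spectra \cite{JM}.

In this paper we answer both questions. A configuration is geodesic in negative or nonpositive curvature exactly when its complementary discs can be compared in a consistent way with convex plane polygons, with one evident extra restriction in the negative case (theorem \ref{char}). For curves in general position, Agol's obstruction is precisely the difference between the two questions (theorem \ref{test}). The criterion is a finite system of polynomial conditions, and our main result shows that it is as hard to check as an arbitrary such system. On any fixed surface of negative Euler characteristic, the solvability of any system of integer polynomial equations and inequalities over $\mathbb R$ can be encoded by a single curve that has minimal self-intersection and escapes Agol's obstruction (theorem \ref{univ} and corollary \ref{complete}). Moreover, the negatively curved metrics that give a curve a fixed configuration can form arbitrarily many components (corollary \ref{comp}).

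For straight lines in the plane this kind of universality is due to Mn\"ev \cite{Mn}; see also Shor \cite{Sh}. It passes to the hyperbolic plane through the Klein model \cite{BBDJ}, and Erickson \cite{Er} deduced a version for closed plane polygons. The usual proofs rest on incidence theorems of projective geometry, which fail as soon as the curvature is allowed to vary. We get around this by adding lines to a given arrangement so as to force the total curvature near its vertices to be small compared with its smallest features. Any geodesic realization of the enlarged arrangement in nonpositive curvature can then be turned into a straight realization of the original one (theorem \ref{plane}).

\section{Geodesic configurations.}

Throughout, $S$ is a closed connected surface, possibly nonorientable, metrics are smooth, and $K$ denotes the curvature. A {\sl configuration} $\Gamma$ is a nonempty finite union of immersed closed curves in $S$, transverse and self-transverse. Its multiple points are its {\sl vertices}. They cut $\Gamma$ into {\sl arcs}, except for the {\sl free curves}, which have no vertices. $\Gamma$ is in {\sl general position} if all its vertices are double points. Cutting $S$ along $\Gamma$ gives the {\sl regions}, which are compact surfaces with corners. A metric {\sl realizes} $\Gamma$ if a topological isotopy of $S$ takes $\Gamma$ to a configuration of closed geodesics. When $K\le 0$ these are automatically shortest in their free homotopy classes.

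An {\sl angle structure} assigns a positive number $\theta$ to each corner, so that at each vertex opposite corners get the same number and the sum is $2\pi$. Suppose that we are given an angle structure and a positive length for each arc. A disc region is {\sl flat} if there is a strictly convex plane polygon with the same side lengths and the same angles. It is {\sl thin} if there is one with the same side lengths and with every angle strictly larger.

\begin{thm}\label{char}
Let $\Gamma$ be a configuration in $S$.

{\rm(a)} $\Gamma$ is realized by a metric with $K\le0$ if and only if it has lengths and angles for which each disc region is flat or thin. The metric can be chosen to induce these lengths and angles, with $K=0$ on the flat regions.

{\rm(b)} $\Gamma$ is realized by a metric with $K<0$ if and only if it has lengths and angles for which each disc region is thin, and no region is an annulus or a M\"obius band without corners.
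\end{thm}

\begin{rem}
The curves may have multiple intersections and need not fill $S$.
\end{rem}

\begin{lem}\label{close}
Let $\varphi_1<\dots<\varphi_n<\varphi_1+2\pi$ and $\ell_k\ge0$. Suppose that the vectors $\ell_ke^{i\varphi_k}$ add up to zero and span the plane. Then any positive numbers $\ell_k'$ close enough to the $\ell_k$ are the side lengths of a strictly convex polygon whose side directions are as close as we like to the $\varphi_k$.
\end{lem}

\begin{proof}
Choose two independent vectors among them, and solve $\sum\ell'_ke^{i\varphi'_k}=0$ for their two directions by the implicit function theorem. A nondegenerate closed polygon whose directions increase strictly through one turn is strictly convex.
\end{proof}

\begin{lem}\label{major}
If a closed geodesic polygon in a CAT(0) space has angles larger than some numbers $\theta_k>0$, then so does a strictly convex plane polygon with the same side lengths.
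\end{lem}

\begin{proof}
Reshetnyak's theorem \cite{Re,AKP} says that a closed rectifiable curve in a CAT(0) space is the image of the boundary of a convex plane set under a 1-Lipschitz map of that set which preserves arc length on the boundary. In our case the set must be a polygon with the same side lengths and with angles at least as large, so it is nondegenerate. If some of its angles equal $\pi$, bend each run of collinear sides slightly, and apply lemma \ref{close} to the polygon formed by the chords of the runs.
\end{proof}

\begin{lem}\label{disc}
Let $R$ be a Riemannian disc with $K\le0$, geodesic sides and angles less than $\pi$. Then $R$ is flat if $K\equiv0$, and thin otherwise.
\end{lem}

\begin{proof}
$R$ is a CAT(0) space, with at least 3 corners by Gauss--Bonnet. If $K\equiv0$ it develops onto a convex polygon. Otherwise join the corners to an interior point $p$ with $K(p)<0$. None of the resulting triangles is Euclidean, so each of their angles is strictly smaller than the corresponding angle of the plane triangle with the same sides \cite[II.2.9]{BH}. Gluing these plane triangles gives a disc with one interior vertex, of angle larger than $2\pi$. This disc is CAT(0), and lemma \ref{major} applies to its boundary.
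\end{proof}

Lemma \ref{disc} shows that the conditions of theorem \ref{char} are necessary, since $\int K=0$ on an annulus or a M\"obius band with geodesic boundary. Now we prove that they are sufficient. As in \cite{NC}, the curves are first given a Euclidean neighborhood.

\head{Construction of the metric}

We give each region a Euclidean metric with the prescribed sides and angles, whose only singularities are interior cone points of angle larger than $2\pi$. For a flat disc take its polygon. In any other region, place on each side a trapezoid of small height $r$, whose base is that side and whose base angles are half the angles at its two ends. The legs of adjacent trapezoids have the same length. So the trapezoids form a collar along each boundary circle that has corners, with angles $2\pi-\theta$ on its inner edge.

\medskip
{\bf Case 1}\quad {\sl The region is a thin disc.} As $r\to0$ the inner sides of the collar tend to the given lengths. By lemma \ref{close} we can fill in the collar with a polygon whose angles exceed the $\theta$'s. Its vertices become cone points of angle larger than $2\pi$.

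\medskip
{\bf Case 2}\quad {\sl The region is not a disc.} Fix a small $\lambda>0$, the same for all regions. To each collar attach a ring of isosceles trapezoids with very long legs, whose inner bases are proportional to the outer ones and add up to $\lambda$. The cone angles between the collar and the ring are close to $3\pi-\theta>2\pi$, and the angles on the inner edge of the ring exceed $\pi$. The rest of the region is an annulus, or a union of pairs of pants and M\"obius bands. Give these pieces geodesic boundary circles of length $\lambda$. Annuli and M\"obius bands need no cone points, and a pair of pants is made of three cylinders glued along a theta graph, with two cone points of angle $3\pi$.

\medskip
Give the free curves length $\lambda$ if they are two-sided and $\lambda/2$ if not, and glue the regions. The result is Euclidean near $\Gamma$, and the curves are geodesics. Near a cone point the metric is $dr^2+c^2r^2d\psi^2$ with $c>1$. As in \cite{GT}, replace $cr$ by a smooth convex function $f(r)$, $r\ge-\delta$, that equals $r+\delta$ near $-\delta$ and equals $cr$ outside a small interval. This gives a smooth metric with $K=-f''/f\le0$, and $K<0$ somewhere. Since homeomorphisms of surfaces are isotopic to diffeomorphisms, (a) follows.

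\head{Making the curvature negative}

Under the hypotheses of (b), every region contained a cone point. So for the metric $g$ just built, each region $R$ has in its interior a closed disc $D_R$ on which $K<0$. The curvature of $e^{2\varepsilon u}g$ is $e^{-2\varepsilon u}(K-\varepsilon\Delta u)$, and a geodesic stays a geodesic if the normal derivative $\partial_nu$ vanishes along it. So it is enough to find a smooth $u$ with $\partial_nu=0$ along the curves and $\Delta u>0$ outside the discs $D_R$, and to take $\varepsilon>0$ small.

Near a vertex let $u$ be the squared distance to the vertex. Along an arc with Euclidean coordinates $\{0\le x\le\ell,\ y=0\}$, extend it in the form $a(x)+b(x)y^2$, with $b$ so large away from the ends that $a''+2b>0$. Along a free curve let $u=y^2$. Extend $u$ to $S$ in any way. Then $\Delta u>0$ near $\Gamma$, so in each region $\Delta u>0$ outside the interior of a smooth compact connected subsurface $R'$, which contains $D_R$ and misses $\Gamma$. Take a Morse function $h\ge0$ on $R'$ that vanishes exactly on $\partial R'$ and is regular there, and move its critical points into the interior of $D_R$ by an isotopy. For large $M$,
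\[
\Delta e^{-M/h}=Mh^{-4}e^{-M/h}\left((M-2h)|\nabla h|^2+h^2\Delta h\right)
\]
is positive on $\operatorname{int}R'-\operatorname{int}D_R$. Add to $u$ a large multiple of $e^{-M/h}$, extended by zero. This completes the proof of theorem \ref{char}.\qed

\head{The angle test}

The {\sl excess} of a region with respect to an angle structure is
\[
E(R)=\sum_{\text{corners of }R}(\pi-\theta)-2\pi\chi(R).
\]
For a configuration of geodesics $E(R)=-\int_RK$. Say that $\Gamma$ {\sl passes the angle test} if it has an angle structure for which all excesses are positive. This is a system of linear inequalities, and the arguments of Agol and Phillips show that it has no solution in their examples.

\begin{thm}\label{test}
Let $\chi(S)<0$ and let $\Gamma$ be in general position. Then $\Gamma$ is realized with $K<0$ if and only if it is realized with $K\le0$ and passes the angle test. In that case every realization with $K\le0$ is a smooth limit, together with its geodesics, of realizations with $K<0$.
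\end{thm}

\begin{proof}
The conditions are clearly necessary. Suppose that $\Gamma$ passes the test and is geodesic for a metric $g$ with $K\le0$. Let $Z=\{K=0\}$. Then $Z\ne S$, and we may assume that $Z$ is not empty. For each two-sided curve $\gamma$ of $\Gamma$ choose a unit normal and put $F_\gamma(u)=\int_\gamma\partial_nu$.

\begin{claim}
There is a smooth $u$ with $\Delta u>0$ on $Z$ and all $F_\gamma(u)=0$.
\end{claim}

If not, the Hahn--Banach theorem gives a probability measure $w$ on $Z$ such that $\int\Delta u\,dw=0$ whenever all the $F_\gamma(u)$ vanish. So there are constants $c_\gamma$ with $\int\Delta u\,dw=\sum c_\gamma F_\gamma(u)$ for all $u$. In a small disc around any point, each branch of $\Gamma$ bounds a half disc. By the divergence theorem, for $u$ supported in the disc the right side equals $\int h\,\Delta u$, where $h$ is a linear combination of the indicator functions of these half discs. By Weyl's lemma $w-h$ is a harmonic function in the disc.

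The forms $d(w-h)$ equal $dw$ away from $\Gamma$, so they fit together into a harmonic 1-form on $S$. It vanishes on the open set $S-(Z\cup\Gamma)$, and therefore everywhere. Hence $w$ has a constant density $w_R\ge0$ on each region, and the four values around a vertex satisfy $w_1+w_3=w_2+w_4$. Because of this relation, $\sum w_RE(R)$ does not depend on the angle structure. It is zero for the angles of $g$, since the regions with $w_R>0$ lie in $Z$. It is positive for the angles that pass the test. This contradiction proves the claim.

For small $\varepsilon>0$ the metric $g_\varepsilon=e^{2\varepsilon u}g$ has negative curvature. Let $\gamma_\varepsilon$ be its closed geodesic homotopic to a curve $\gamma$ of $\Gamma$. As $\gamma$ is shortest for $g$ and $\gamma_\varepsilon$ is shortest for $g_\varepsilon$, integration with respect to $g$-length gives
\[
\int_{\gamma_\varepsilon}(e^{\varepsilon u}-1)\le\int_\gamma(e^{\varepsilon u}-1).
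\]
Any sequence $\varepsilon\to0$ has a subsequence along which $\gamma_\varepsilon$ converges smoothly to a closed $g$-geodesic $\gamma'$ homotopic to $\gamma$, and then $\int_{\gamma'}u\le\int_\gamma u$. If $\gamma'\ne\gamma$, two of their lifts bound a Euclidean strip on which the common covering transformation acts by translation \cite[II.2.13]{BH}. So $\gamma$ is two-sided and the strip projects into $Z$. The integral $I(s)$ of $u$ over one period of the parallel at distance $s$ satisfies $I'(0)=\pm F_\gamma(u)=0$ and $I''=\int\Delta u>0$. This gives $\int_{\gamma'}u>\int_\gamma u$, which is impossible. Therefore $\gamma_\varepsilon\to\gamma$. Since $\Gamma$ is in general position, $g_\varepsilon$ realizes it for small $\varepsilon$.
\end{proof}

\section{Straightening.}

An {\sl arrangement} is a collection of $n\ge3$ properly embedded lines in the oriented plane, such that any two meet exactly once, where they cross, and no three have a common point. We orient and number the lines so that, going counterclockwise at infinity, one meets their forward ends in order and then their backward ends in order. Any three lines $a<b<c$ bound a triangle, which lies on their (left, right, left) sides or on their (right, left, right) sides. No other region of these three lines has either pattern. The patterns of all the triangles determine the arrangement up to homeomorphism; see \cite{FG} for these standard facts. An arrangement is {\sl stretchable} if it is homeomorphic to an arrangement of straight lines. A {\sl Hadamard plane} is a complete simply connected Riemannian surface with $K\le0$.

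\begin{thm}\label{plane}
Every arrangement $A$ of $n$ lines extends to an arrangement $A^*$ of $453n$ lines, computable in polynomial time, such that the following are equivalent:

{\rm(a)} $A$ is stretchable.

{\rm(b)} $A^*$ is stretchable.

{\rm(c)} $A^*$ is homeomorphic to an arrangement of geodesics in some Hadamard plane.
\end{thm}

\begin{rem}
Ringel \cite{Ri} found a nonstretchable arrangement of 9 lines. So there is an arrangement of 4077 lines that is not geodesic in any Hadamard plane.
\end{rem}

\head{Construction of the extension}

We use two ways of adding a line to an arrangement. A {\sl left companion} of a line $a$ runs very close to $a$, crosses it before all the vertices of $a$, and stays on its left from then on. A {\sl right companion} is defined similarly. Next, call a pair of opposite unbounded regions a {\sl gap}. A {\sl remote line} in a gap comes in through one of its two regions, goes halfway around a large circle enclosing all the vertices, and leaves through the other region. It splits the gap in two, and we may choose on which side of it the old vertices lie.

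The result of either operation is determined up to homeomorphism, and both can be carried out in any straight arrangement. For a companion, rotate $a$ slightly about a point that precedes its vertices. For a remote line, take a line with any direction in the gap and translate it far to the chosen side.

Let $B$ be obtained from $A$ by adding, one at a time, a left and a right companion of each line of $A$. It has $3n$ lines and $3n$ gaps. To get $A^*$, add 150 remote lines in each gap of $B$, one at a time in counterclockwise order, with the vertices of $B$ alternately on their left and on their right. The lines added in a gap form 50 consecutive triples, and by its pattern of sides {\sl each triple bounds a triangle containing all the vertices of $B$}.

Every straight realization of $A$ extends to one of $A^*$. So (a) implies (b), and (b) implies (c). Suppose now that $A^*$ consists of geodesics in a Hadamard plane. For $a<b$ let $\theta_{ab}\in(0,\pi)$ be the angle from $a$ to $b$ at their crossing. Let $G$ be the closed convex hull of the vertices of $B$, and put
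\[
\kappa=\int_G|K|.
\]

\begin{lem}\label{star}
For any two lines $a<b$ of $B$ we have $50\kappa<\theta_{ab}<\pi-50\kappa$.
\end{lem}

\begin{proof}
The triangle $T$ bounded by three lines $x<y<z$ of $A^*$ has angles $\theta_{xy}$, $\theta_{yz}$ and $\pi-\theta_{xz}$. By Gauss--Bonnet,
\[
\theta_{xz}=\theta_{xy}+\theta_{yz}+\int_T|K|.
\]
In particular the angles are superadditive, a property that Otal \cite{Ot} used for a different purpose. There is a gap of $B$ between $a$ and $b$. Let $x_1<y_1<z_1<\dots<x_{50}<y_{50}<z_{50}$ be its triples. Their triangles are convex, so they contain $G$, and $\theta_{x_tz_t}>\kappa$. Hence $\theta_{ab}\ge\sum_t\theta_{x_tz_t}>50\kappa$. If we reverse the lines that come before $b$ and number them last, the same argument applies to the angle $\pi-\theta_{ab}$.
\end{proof}

The next lemma maps the vertices to the Euclidean plane. Its error has to be proportional to the distance between the points, because the arcs of $B$ may have very different sizes.

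\begin{lem}\label{chart}
There are unit vectors $u_a\in\mathbb C$, one for each line of $B$, and a map $\Phi$ from the vertices of $B$ to $\mathbb C$, such that:

{\rm(a)} For $a<b$, the angle from $u_a$ to $u_b$ differs from $\theta_{ab}$ by at most $2\kappa$.

{\rm(b)} If $p$ precedes $q$ on the line $a$, then $\big|\Phi(q)-\Phi(p)-|pq|\,u_a\big|\le4\kappa|pq|$.
\end{lem}

\begin{proof}
Fix a vertex $o$ of $B$, and identify its oriented tangent plane with $\mathbb C$ so that a fixed line through $o$ has direction 1. For a tangent vector $\xi$ at $q\in G$, let $\tau(\xi)\in\mathbb C$ be its parallel transport along the segment $qo$. The holonomy around a geodesic triangle in $G$ is a rotation by at most $\kappa$. So the images under $\tau$ of the unit tangents to a geodesic segment in $G$ differ by angles of at most $\kappa$. Let $u_a$ be the image of the unit tangent to $a$ at its first vertex in $B$. Then (a) holds.

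Let $C$ be a simple closed polygon of length $L$ in $G$, and let $p\in C$. Write the metric in polar coordinates at $p$ as $dr^2+J^2d\psi^2$. Radial parallel transport to $p$ is the smooth complex valued 1-form $\tau_p=e^{i\psi}(dr+iJ\,d\psi)$, and
\[
d\tau_p=ie^{i\psi}(J_r-1)\,dr\wedge d\psi,\qquad J_r-1=\int_0^r|K|\,J\,dr.
\]
By convexity, the disc bounded by $C$ lies in $G\cap\{r\le L/2\}$. For fixed $r$, the integral of $J_r-1$ over the angles $\psi$ with $(r,\psi)\in G$ is the integral of $|K|$ over a subset of $G$. So Stokes' theorem gives $|\oint_C\tau_p|\le\kappa L/2$. At each point of $G$, the form $\tau$ differs by a rotation of at most $\kappa$ from $\tau_p$ followed by transport from $p$ to $o$. Therefore $|\oint_C\tau|\le\frac32\kappa L$.

Consider the connected plane graph formed by the bounded arcs of $B$. To a directed edge $e$ of length $|e|$ on the line $a$ assign the vector $w_e=\pm|e|u_a$, with the sign given by its direction. Since $|w_e-\int_e\tau|\le\kappa|e|$, we have
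\[
\Big|\sum w_e\Big|\le\tfrac52\kappa\sum|e|
\]
for each simple cycle of the graph, and hence for each closed walk. So if we give $e$ the cost $\operatorname{Re}w_e+\frac52\kappa|e|$, no closed walk has negative cost. Let $X(q)$ be the least cost of a walk from $o$ to $q$. For an edge $e$ from $p$ to $q$, using $e$ in both directions gives $|X(q)-X(p)-\operatorname{Re}w_e|\le\frac52\kappa|e|$. Define $Y$ in the same way with imaginary parts, and let $\Phi=X+iY$. As $\frac52\sqrt2<4$, adding along a line gives (b).
\end{proof}

\head{Choice of the straight lines}

By lemmas \ref{star} and \ref{chart}(a), the angle from $u_a$ to $u_b$ lies in $(48\kappa,\pi-48\kappa)$ for all $a<b$ in $B$. Hence
\[
\sigma:=\min_{a<b}\det(u_a,u_b)>\sin48\kappa\ge\tfrac{96}{\pi}\kappa\ge28\kappa.
\]
In particular the $u_a$ lie in counterclockwise order within a half turn. For each line $a$ of $A$, let $p_a$ be its first vertex in $A$, and let $\bar a$ be the straight line through $\Phi(p_a)$ with direction $u_a$.

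\begin{claim}
Let $a$ be one of three lines of $A$ that bound a triangle with vertices $q_1,q_2,v$. Then the centroid of $\Phi(q_1),\Phi(q_2),\Phi(v)$ lies strictly on the same side of $\bar a$ as the triangle does of $a$.
\end{claim}

Say that $q_1$ precedes $q_2$ on $a$ and that $v$ is on the left; the other side is symmetric. Let $f(q)=\det(u_a,\Phi(q)-\Phi(p_a))$, the signed distance from $\bar a$ to $\Phi(q)$. By lemma \ref{chart}(b), between two vertices of $a$ the function $f$ changes by at most $4\kappa$ times their distance. Between two vertices of any other line of $B$, followed in the direction in which it crosses $a$ from right to left, $f$ increases by at least $\sigma-4\kappa$ times their distance.

The left companion of $a$ crosses $a$ at a point $p$ that precedes $p_a$, and it crosses the side $q_2v$ at a point $q'$. Put $L=|pq_2|$. The points $p_a$ and $q_1$ lie on the segment $pq_2$, so $|f|\le4\kappa L$ at $p$, $q_1$ and $q_2$. Both segments $pq'$ and $q_2q'$ leave $a$ to the left, and one of them has length at least $L/2$. Therefore
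\[
f(v)\ge f(q')\ge(\sigma-4\kappa)\tfrac L2-4\kappa L>8\kappa L.
\]
So $f(q_1)+f(q_2)+f(v)>0$, which proves the claim.

Apply the claim to the three sides of a triangle of $A$. It shows that the corresponding straight lines have a region with the same alternating pattern of sides, so they bound a triangle with that pattern. Thus the lines $\bar a$ form an arrangement homeomorphic to $A$. This proves theorem \ref{plane}.\qed

\begin{rem}
We call the arrangement $\{\bar a\}$ the {\sl straightening}. It depends continuously on the metric and the geodesics, because $\kappa$, the $u_a$ and the edge lengths do, and $X$ and $Y$ are minima over finitely many simple paths. If $\kappa=0$, then $\Phi$ is the restriction of an isometric embedding of $G$ in $\mathbb C$.
\end{rem}

\section{Universality.}

Now we place $A^*$ inside a closed curve on a given surface. The curve must be determined by the combinatorics of $A$, and yet it must accommodate the slopes of an unknown straight realization.

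\begin{thm}\label{univ}
Let $\chi(S)<0$. From any arrangement $A$ one can construct in polynomial time a primitive closed curve $\Gamma_A$ in $S$, in general position and with minimal self-intersection, that passes the angle test and for which the following are equivalent:

{\rm(a)} $A$ is stretchable.

{\rm(b)} $\Gamma_A$ is realized by a metric with $K\le0$.

{\rm(c)} $\Gamma_A$ is realized by a metric with $K<0$.
\end{thm}

\head{A curve with a point of high multiplicity}

Let $m$ be the number of lines of $A^*$. Take as hyperbolic plane the set of rays in the cone $\{xy>z^2,\ x>0\}$, with the translation $T(x,y,z)=(2x,y/2,z)$. The strip $\{xy\ge4z^2\}$ is strictly convex and invariant under $T$. Picture it with $T$ pointing upwards, with $P=(2,2,1)$ on its left edge and $Q=(2,2,-1)$ on its right edge. For $j=0,\dots,m$, let $\alpha_j$ be the image in the quotient annulus of the segment from $P$ to $T^jQ$. These arcs are transverse, and only their ends lie on the boundary.

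Glue the two boundary circles to get a topological torus in which $P$ and $Q$ become one point $v$. Listed from bottom to top, the arcs leave $v$ to the right in the order $\alpha_0,\dots,\alpha_m$, and they arrive from the left in the order $\alpha_m,\dots,\alpha_0$. The top and bottom corners at $v$ belong to the region $R_0$ that contains the rest of the glued circle. Call the other corners at $v$ {\sl lateral}. Since $\chi(S)<0$, a connected sum inside $R_0$ turns the torus into $S$, and then $R_0$ is not a disc. All the other regions are hyperbolic, with geodesic sides and angles less than $\pi$.

Join the end of $\alpha_m$ to the start of $\alpha_0$, and push this strand down, away from $v$. Among the $2m$ ends that remain at $v$, the end of $\alpha_{j-1}$ is opposite to the start of $\alpha_j$. So we get a configuration $\Gamma_0$ that consists of the single curve $\alpha_0\alpha_1\cdots\alpha_m$, with $m$ branches through $v$. Give its arcs their hyperbolic lengths, adding the two lengths on the strand that was pushed. Use the hyperbolic angles at all vertices other than $v$.

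\begin{lem}\label{pinch}
There is $\delta>0$ such that, for every choice of angles at $v$ whose lateral angles are less than $\delta$, all disc regions of $\Gamma_0$ are thin.
\end{lem}

\begin{proof}
Let $\delta$ be the least hyperbolic angle of a lateral corner. Before the push, each disc region is thin for its hyperbolic angles by lemma \ref{disc}, and making angles smaller keeps it thin. The push removes a corner from $R_0$, and it merges the two lowest lateral corners into the new bottom corner. The region $R$ containing this corner is a disc only if the two corners belonged to two different discs.

In that case take their two plane polygons and identify the two vertices in question. The resulting wedge is a CAT(0) space, and the boundary of $R$ corresponds to a closed polygon in it that passes twice through the common point, with angle $\pi$ each time. One passage lies on the pushed strand, which is therefore a single geodesic side. The other is the bottom corner, whose prescribed angle is less than $\pi$. So $R$ is thin by lemma \ref{major}.
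\end{proof}

\head{Opening the multiple points}

Let $C_d$ be the arrangement of $d$ lines obtained from two crossing lines by adding remote lines in the order of their numbering, each with the previous vertices on its left. A remote line can have any direction in its gap. So $C_d$ can be drawn with straight lines having any prescribed directions $\varphi_1<\dots<\varphi_d<\varphi_1+\pi$.

Define $\Gamma_A$ by changing $\Gamma_0$ in small discs around its vertices. At $v$ replace the branches by a copy of $A^*$, with its lines running from left to right. At every other vertex with $d\ge3$ branches replace them by a copy of $C_d$. The result is a single curve in general position. Its {\sl new} regions are the bounded regions of these arrangements. Its {\sl old} regions are those of $\Gamma_0$, with each opened corner replaced by a chain of corners.

The only lifts of the arcs that can cross a segment from $P$ to $T^jQ$ are those that start at $T^kP$ with $|k|\le m$. Their ends have rational homogeneous coordinates with $O(m)$ digits. So $\Gamma_0$ and $\Gamma_A$ can be computed in polynomial time.

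\begin{lem}\label{passes}
$\Gamma_A$ passes the angle test.
\end{lem}

\begin{proof}
Take angles on $\Gamma_0$ as in lemma \ref{pinch}. All excesses are positive, since the discs are thin and the other regions have corners. At each opened vertex let $\varphi_1<\dots<\varphi_d$ be directions whose consecutive differences are the angles there. Draw the inserted arrangement as a wiring diagram, that is, with lines that are graphs over a horizontal axis \cite{FG}, and number its crossings from left to right. If the $r$th crossing is between $a<b$, give its left and right corners the angle
\[
\theta_{ab}=\varphi_b-\varphi_a-\eta\,2^r,
\]
and give its top and bottom corners the angle $\pi-\theta_{ab}$.

Suppose first that $\eta=0$. Think of the line $a$ as having direction $\varphi_a$ forwards and $\varphi_a+\pi$ backwards. The boundary of a region of the arrangement consists of a lower chain, followed forwards, and an upper chain, followed backwards, and each exterior angle is the increase in direction. So the sums telescope. The exterior angles of a new region add up to $2\pi$, and those of a chain that replaces a corner $\theta$ add up to $\pi-\theta$. Thus new regions have excess zero and old regions keep their excess.

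For small $\eta>0$ the old regions still have positive excess. A new region whose vertices have numbers $r_1<\dots<r_k$ has excess
\[
\eta\left(2^{r_1}+2^{r_k}-2^{r_2}-\dots-2^{r_{k-1}}\right)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{univ}]
By lemma \ref{passes} and theorem \ref{test}, (b) and (c) are equivalent.

Assume (b), and lift the disc containing $A^*$ to the universal covering, which is a Hadamard plane. Its $m$ strands extend to complete geodesics. Any two of these cross in the disc, and so they meet nowhere else. Hence they form an arrangement homeomorphic to $A^*$, and (a) follows from theorem \ref{plane}.

Assume (a), and extend any straight realization of $A$ to one of $A^*$. Apply an orientation-preserving linear map that brings all the directions within $\delta$ of each other, and use these directions to define the angles of $\Gamma_0$ at $v$. By lemma \ref{pinch} the disc regions of $\Gamma_0$ are thin. Draw each $C_d$ with straight lines that make the angles of its vertex. Scale all these straight arrangements by a small factor $\rho$, and use them to give lengths and angles to the new arcs and corners of $\Gamma_A$. The old arcs keep their lengths. Then the new regions are flat.

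Consider an old disc region, and the polygon which shows that it was thin in $\Gamma_0$. At an opened corner of angle $\theta$, this polygon has an exterior angle $\beta<\pi-\theta$, while the chain that replaces the corner has exterior angles adding up to $\pi-\theta$. Divide $\beta$ in the same proportions, by inserting sides of length zero with the corresponding directions. Now every exterior angle of the polygon is strictly smaller than the one prescribed in $\Gamma_A$. By lemma \ref{close}, for small $\rho$ the inserted sides can be given their true lengths while keeping these inequalities. So the old discs are thin, and theorem \ref{char}(a) gives (b).

Finally, let $\Gamma'$ be the curve obtained by using $C_m$ in place of $A^*$. Since $C_m$ is stretchable, the same arguments realize $\Gamma'$ with $K<0$. A self-transverse closed geodesic in negative curvature is primitive, and it has minimal self-intersection \cite{FHS,HR}. The curve $\Gamma_A$ is homotopic to $\Gamma'$ and has the same number of double points, so it has both properties too.
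\end{proof}

Taking a nonstretchable $A$ gives the following.

\begin{cor}
Every closed surface with $\chi<0$ contains a primitive curve, in general position and with minimal self-intersection, that passes the angle test but is not realized by any metric of nonpositive curvature.
\end{cor}

The class $\ER$ consists of the decision problems that reduce in polynomial time to the existence of a real solution of a Boolean combination of integer polynomial equations and inequalities. It contains NP. The stretchability of arrangements, as defined above, is $\ER$-complete \cite{Mn,Sh}; see \cite{SCM}. Configurations are given below as subcomplexes of triangulations of $S$.

\begin{cor}\label{complete}
Fix $S$ with $\chi(S)<0$. It is $\ER$-complete to decide whether a configuration in $S$ is realized with $K<0$, and also whether it is realized with $K\le0$. This remains true for single primitive curves in general position that have minimal self-intersection and pass the angle test.
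\end{cor}

\begin{proof}
Theorem \ref{univ} gives the hardness. To express the conditions of theorem \ref{char}, take as unknowns the lengths of the arcs, a unit vector in the plane for each branch at each vertex, and the vertices of one plane polygon for each disc region. The cyclic order of the branches and the convexity of the polygons are conditions on signs of determinants. The side lengths give quadratic equations, and angles in $(0,\pi)$ are compared through their cosines, which are given by inner products. The resulting formula has polynomial size.
\end{proof}

So both of Neumann-Coto's questions are decidable. But unless $\mathrm{NP}=\ER$, realizability has no certificate of polynomial size that can be checked in polynomial time.

\begin{cor}\label{comp}
Fix $S$ with $\chi(S)<0$. For every $N$ there is a curve $\Gamma$ in general position such that the space of negatively curved metrics realizing $\Gamma$, with the $C^\infty$ topology, has at least $N$ components.
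\end{cor}

\begin{proof}
Let $\mathcal R(A)$ be the space of straight realizations of $A$. It is open in the space of $n$-tuples of oriented lines. By Mn\"ev's theorem \cite{Mn}, its quotient by the orientation-preserving affine maps can have the homotopy type of any set defined by finitely many strict integer polynomial inequalities. Choose $A$ so that $\mathcal R(A)$ has at least $N$ components, and let $\Gamma=\Gamma_A$.

For any negatively curved metric realizing $\Gamma$, the lines of $A^*$ in the universal covering are the axes of $m$ fixed elements of $\pi_1(S)$, so they vary continuously with the metric. Straightening therefore gives a continuous map from our space of metrics to $\mathcal R(A)$. We show that its image meets every component.

Given $x\in\mathcal R(A)$, the proof of theorem \ref{univ} gives a realization $g$ with $K\le0$ in which the bounded regions of $A^*$ are Euclidean. Up to an orientation-preserving affine map, they are the regions of a straight extension of $x$. Their union contains $G$, so $\kappa=0$, and the straightening of $g$ lies in the component of $x$. By theorem \ref{test} and continuity, the same holds for some realization with $K<0$.
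\end{proof}

The sign of the curvature is essential in lemma \ref{star}, and we made no attempt to economize on lines.

\begin{ques}
Is every arrangement geodesic for some complete Riemannian metric without conjugate points on the plane? What is the least number of lines in an arrangement that is not geodesic in any Hadamard plane?
\end{ques}

\end{document}
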